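# Cartier crystals along arbitrary morphisms: exact amplitude and a converse to the finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blickle and Böckle showed that $f^!$ has bounded cohomological amplitude on Cartier crystals when $f$ is essentially of finite type, and that $Rf_*$ preserves coherent crystals when $f$ is of finite type. We construct $f^!$ for every morphism of $F$-finite Noetherian schemes, with coefficients and on the unbounded derived category, and we compute its amplitude exactly. We also determine the morphisms whose direct images preserve coherent, or ind-coherent, crystals after taking products with affine spaces.

## 1. Introduction

We use the setting of [BB]. Fix a power $q$ of a prime $p$ and a nonzero $\mathbb F_q$-algebra $\Lambda$ essentially of finite type. All schemes are Noetherian, separated and $F$-finite over $\mathbb F_q$, and $F$ is the $q$-power Frobenius.

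A *Cartier sheaf* on $X$ is a quasi-coherent $\mathcal O_X\otimes\Lambda$-module $M$ with a linear map $\kappa:F_*M\to M$. It is called

- *coherent* if it is coherent over $\mathcal O_X\otimes\Lambda$;
- *locally nilpotent* if, on affine opens $\operatorname{Spec}R$, every section $m$ satisfies $\kappa^e(Rm)=0$ for some $e$;
- *nil-coherent* if it has a coherent Cartier subsheaf with locally nilpotent quotient;
- *ind-coherent* if it is a union of coherent Cartier subsheaves.

Quasi-crystals are Cartier sheaves modulo the locally nilpotent ones. Let $\mathbf D(X)$ be their unbounded derived category. Let $\mathbf D_{\rm coh}(X)$ and $\mathbf D_{\rm ind}(X)$ consist of the complexes with nil-coherent, respectively ind-coherent, cohomology.

### Known results

The main theorems of [BB] are as follows, for $f:Y\to X$.

1. If $f$ is essentially of finite type, there is a functor $f^!:\mathbf D^+_{\rm coh}(X)\to\mathbf D^+_{\rm coh}(Y)$ of bounded amplitude. The bound given is $[-\dim Y,\dim X]$.
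2. If $f$ is of finite type, $Rf_*$ preserves $\mathbf D_{\rm coh}$. If $f$ is essentially of finite type, $Rf_*$ preserves $\mathbf D_{\rm ind}$. The proof adapts an argument of Anderson [An].

For $\Lambda=\mathbb F_q$, Baudin [Ba] identified bounded complexes of coherent crystals contravariantly with constructible étale complexes. He used this to construct $f^!$ for $f$ of finite type; see [Re] and [BR] for further developments. Bhatt, Blickle, Schwede and Tucker [BBST] supplied the required dualizing complexes on all $F$-finite schemes. Transporting étale pullback therefore already gives a functor for arbitrary $f$ in the bounded coherent case with $\Lambda=\mathbb F_q$. Carvajal-Rojas and Stäbler [CS] pull back Cartier modules along regular $F$-finite morphisms.

Mattis and Weiß [MW] point out that the comparison functor used in [BB, §3.1] to construct $f^!$ is not faithful. We do not use that comparison.

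### New results

For a point $x$ put $\delta(x)=\log_p[k(x):k(x)^p]$. For $f:Y\to X$ with $Y\ne\emptyset$ put
$$d_y=\delta(y)-\delta(f(y)),\qquad d(f)=\max_{y\in Y}d_y .$$

Cover $Y$ by finitely many nonempty affine opens $\operatorname{Spec}S$, each mapping into an affine open $\operatorname{Spec}R\subset X$. By a theorem of Fink [Fi, Corollary D], there is a factorization
$$R\to R[t_1,\dots,t_n]\to T\to T/\mathfrak a=S \tag{1}$$
with $T$ Noetherian and *relatively perfect* over $R[t]$, meaning that the relative Frobenius is an isomorphism. Put
$$c(f)=\max\big(\operatorname{cd}(\mathfrak a,T)-n\big),\qquad \operatorname{cd}(\mathfrak a,T)=\max\{i:H^i_{\mathfrak a}(T)\neq0\},$$
where the first maximum runs over the cover. Theorem A shows that $c(f)$ does not depend on the choices.

Fix a unit residual complex (§2) on each scheme, for instance the canonical one.

**Theorem A.** *For every morphism $f:Y\to X$ there is an exact $\Lambda$-linear functor $f^!:\mathbf D(X)\to\mathbf D(Y)$, pseudofunctorial in $f$, with the following properties.*

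1. *If $Y\neq\emptyset$, the amplitude of $f^!$ is exactly $[-d(f),c(f)]$. That is,*
$$f^!\mathbf D^{\ge0}\subset\mathbf D^{\ge-d(f)},\qquad f^!\mathbf D^{\le0}\subset\mathbf D^{\le c(f)},$$
*and each endpoint is attained by a Cartier sheaf. The lower endpoint is attained by a coherent one, and so is the upper endpoint if $X$ is regular.*
2. *The functor $f^!$ preserves $\mathbf D_{\rm coh}$ and $\mathbf D_{\rm ind}$.*
3. *If $f$ is essentially of finite type and $Y$ carries the induced residual complex, then $f^!$ extends the functor of [BB].*

We also prove
$$c(f)\le\max_{y\in Y}\big(\dim\mathcal O_{X,f(y)}-d_y\big).\tag{2}$$
For $f$ essentially of finite type, $d_y$ is the transcendence degree of $k(y)/k(f(y))$. For $f$ of finite type, $d(f)$ is thus the largest fibre dimension, and our interval lies inside $[-\dim Y,\dim X]$.

For example, the amplitude is $[-n,-n]$ for a smooth morphism of relative dimension $n$. It is $[0,m-1]$ for a nonconstant formal arc $\operatorname{Spec}\mathbb F_q[[s]]\to\mathbb A^m$. For $\operatorname{Spec}\mathbb F_q(t)\to\operatorname{Spec}\mathbb F_q$ it is $[-1,-1]$, so the lower bound $-\dim Y$ of [BB] requires finite type.

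Write $f_n:\mathbb A^n_Y\to\mathbb A^n_X$ for the base change of $f$.

**Theorem B.** *For an arbitrary morphism $f:Y\to X$, the following are equivalent.*

- *(a) $f$ is of finite type.*
- *(b) $Rf_{n*}$ preserves $\mathbf D_{\rm coh}$ for all $n\ge0$.*
- *(c) $f_*$ takes coherent Cartier sheaves to nil-coherent ones, and every extension $k(y)/k(f(y))$ is finitely generated.*

*In particular, if $f$ is essentially of finite type, then $Rf_*$ preserves $\mathbf D_{\rm coh}$ if and only if $f$ is of finite type.*

**Theorem C.** *For an arbitrary morphism $f:Y\to X$, the following are equivalent.*

- *(a) Every $k(y)$ is separable algebraic over a finitely generated extension of $k(f(y))$.*
- *(b) $Rf_{n*}$ preserves $\mathbf D_{\rm ind}$ for all $n\ge 0$.*

Theorem C replaces "essentially of finite type" by a condition on residue fields alone. This condition holds, for example, for henselizations and strict henselizations.

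Two questions are not settled here. One is whether $c(f)$ is always attained by a coherent crystal when $X$ is singular. The other is whether the residue field condition in B(c) is redundant.

## 2. Preliminaries

By Kunz [Ku], $F$-finite Noetherian rings are excellent and of finite dimension, and they are regular exactly when Frobenius is flat. For a prime $P$ of such a domain,
$$\delta((0))=\delta(P)+\operatorname{ht}P.\tag{K}$$

We use the following facts from [BB, §§2, 3.2].

- **(B1)** Cartier sheaves form a Grothendieck category. The locally nilpotent, the nil-coherent and the ind-coherent ones form Serre subcategories, and membership is Zariski local. Localization, filtered colimits and all $R^if_*$ preserve local nilpotence.
- **(B2)** $\mathbf D(X)$ is the quotient of the derived category of Cartier sheaves by the *nil-acyclic* complexes, that is, those with locally nilpotent cohomology.
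- **(B3)** $Rf_*$ is computed by finite Čech complexes. The $R^if_*$ preserve nil-coherence if $f$ is of finite type, and ind-coherence if $f$ is essentially of finite type.

Write $F^\flat$ for the right adjoint of $F_*$, and $\tilde\kappa:M\to F^\flat M$ for the adjoint of $\kappa$. Then $M$ is locally nilpotent exactly when it is the union of the kernels of the iterates $M\to F^{e\flat}M$.

Let $E(x)$ be the indecomposable injective quasi-coherent sheaf belonging to $x$. A *unit residual complex* on $X$ is a dualizing complex $D=D_X$ of $\mathcal O_X$-modules with
$$D^{-j}=\bigoplus_{\delta(x)=j}E(x),$$
together with an isomorphism of complexes $u:D\to F^\flat D$. A complex of this shape has the following rigidity property.

**(R)** *Let $C$ be a bounded complex of quasi-coherent sheaves with $(C^{-j})_x=0$ whenever $\delta(x)>j$. Then every morphism $C\to D$ in the derived category comes from a unique chain map.*

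Indeed, $D$ is a bounded complex of injectives, and there are no nonzero homotopies because $\operatorname{Hom}(C^{-j},D^{-j-1})=0$.

The main theorem of [BBST] gives dualizing complexes $\omega_X^\bullet$ with $\omega_Y^\bullet\cong f^!\omega_X^\bullet$ for $f$ of finite type, including $f=F$. On a regular integral scheme, $\omega^\bullet=\Omega^n[n]$ with $n=\operatorname{rk}\Omega^1$. Apply this to a regular dense open subset of $\overline{\{x\}}$. It shows that $E(x)$ occurs in degree $-\delta(x)$ of the residual complex of $\omega_X^\bullet$. By (R), that complex is a unit residual complex.

For $f$ essentially of finite type, the residual complex of the classical $f^!D_X$ is likewise a unit residual complex on $Y$. We call it *induced*.

## 3. Construction of $f^!$

The construction turns injective Cartier sheaves into flat sheaves, pulls these back, and turns the result into injectives again. Without Frobenius, the correspondence between flats and injectives is due to Iyengar–Krause, Neeman and Murfet; see [IK], [Mu], [EP].

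In this section, "flat", "injective" and $\otimes$ refer to $\mathcal O_X$. The ring $\Lambda$ acts by functoriality.

### 3.1. Flat and injective sheaves

Let $\mathcal H(J,-)$ be the right adjoint of $J\otimes-$ on quasi-coherent sheaves. Put
$$\Upsilon N=D\otimes N,\qquad \Psi I=\mathcal H(D,I).$$
There is a natural map $\mu:F^\flat J\otimes F^*N\to F^\flat(J\otimes N)$, which is an isomorphism for flat $N$. Combined with evaluation, it gives a natural map
$$\theta:F^*\mathcal H(J,I)\to\mathcal H(F^\flat J,F^\flat I).$$

**Lemma 1.** *Let $I,J$ be injective and let $N$ be flat. Then $J\otimes N$ is injective, $\mathcal H(J,I)$ is flat, and $\theta$ is an isomorphism. The maps $\Upsilon\Psi I\to I$ and $N\to\Psi\Upsilon N$ are quasi-isomorphisms.*

*Proof.* First let $X=\operatorname{Spec}R$, so that $\mathcal H=\operatorname{Hom}_R$. For finitely generated $C$,
$$\operatorname{Hom}(C,J\otimes N)=\operatorname{Hom}(C,J)\otimes N,\qquad C\otimes\operatorname{Hom}(J,I)=\operatorname{Hom}(\operatorname{Hom}(C,J),I).$$
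Both expressions are exact in $C$, which gives injectivity and flatness. For $C=F_*R$, the second isomorphism is $\theta$.

Resolve $D$ by a bounded above complex $P$ of finite free modules. Then $R\to\operatorname{Hom}(P,D)$ is a quasi-isomorphism, so
$$\Upsilon\Psi I\simeq\operatorname{Hom}(\operatorname{Hom}(P,D),I)\simeq I,\qquad \Psi\Upsilon N\simeq\operatorname{Hom}(P,D)\otimes N\simeq N.$$

Now let $X$ be arbitrary. Injectivity is a local property. For an affine open $j:U\to X$, the functor $j_*$ is exact, preserves flatness, commutes with $F^*$ and $F^\flat$, and satisfies the projection formula. Also $\mathcal H(J,j_*-)=j_*\mathcal H(j^*J,-)$. Since $I$ is a summand of a finite sum of sheaves $j_*j^*I$, the assertions involving $I$ follow from the affine case.

The augmented Čech resolution of $N$ is a bounded exact complex of flats. Tensoring it with a term of $D$ gives a bounded exact complex of injectives, which splits. This reduces the assertion about $N\to\Psi\Upsilon N$ to the sheaves $j_*j^*N$, and so to the affine case. ∎

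We will repeatedly use the following fact: if the columns of a double complex are exact and lie in a fixed finite range of degrees, then the total complex is exact. Bounded exact complexes of injectives split, and bounded exact complexes of flats remain exact under pullback and tensor product. Hence Lemma 1 gives the following.

**Lemma 2.** *For any complex $I$ of injectives, the map $\Upsilon\Psi I\to I$ is a quasi-isomorphism and remains one after applying any additive functor termwise. For any complex $N$ of flats and any $f:Y\to X$, the functor $\Upsilon_Yf^*$ takes $N\to\Psi\Upsilon N$ to a quasi-isomorphism. No boundedness is required.*

A *$\gamma$-sheaf* [Bl] is a quasi-coherent sheaf $N$ with a linear map $\gamma:N\to F^*N$. These pull back along any morphism. If $M$ is a Cartier sheaf, so is $M\otimes N$, with adjoint structure map $\mu\circ(\tilde\kappa\otimes\gamma)$. Explicitly,
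$$\kappa(m\otimes v)=\sum_i\kappa(r_im)\otimes v_i\qquad\text{if }\gamma(v)=\sum_i r_i\otimes v_i.\tag{3}$$
So $\Upsilon$ takes complexes of flat $\gamma$-sheaves to complexes of $\mathcal O_X$-injective Cartier sheaves.

Conversely, if $I$ is a complex of $\mathcal O_X$-injective Cartier sheaves, we give $\Psi I$ the $\gamma$-structure
$$\gamma_{\Psi I}=\theta^{-1}\circ\mathcal H(u^{-1},\tilde\kappa).$$
A map $\varphi:D\otimes N\to I$ is Cartier linear exactly when
$$\tilde\kappa\circ\varphi\circ(u^{-1}\otimes1)=F^\flat\varphi\circ\mu\circ(1\otimes\gamma_N)$$
as maps $F^\flat D\otimes N\to F^\flat I$. Let $\varphi':N\to\Psi I$ be adjoint to $\varphi$. The adjoints of the two sides are $\theta\circ\gamma_{\Psi I}\circ\varphi'$ and $\theta\circ F^*\varphi'\circ\gamma_N$. Thus $\varphi$ is Cartier linear if and only if $\varphi'$ respects $\gamma$. In particular, the maps in Lemma 2 respect these structures.

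Let $\mathbf K(X)$ be the homotopy category of complexes of $\mathcal O_X$-injective Cartier sheaves. The forgetful functor to quasi-coherent $\mathcal O_X$-modules has the exact left adjoint $B\mapsto\bigoplus_{e\ge0}F^e_*B\otimes_{\mathbb F_q}\Lambda$, so it preserves injectives. Every complex of Cartier sheaves therefore maps quasi-isomorphically to an object of $\mathbf K(X)$. By (B2),
$$\mathbf D(X)=\mathbf K(X)/\{\text{nil-acyclic complexes}\}.$$
For any morphism $f:Y\to X$ define
$$f^\natural=\Upsilon_Y\circ f^*\circ\Psi_X:\mathbf K(X)\to\mathbf K(Y).$$
We must show that $f^\natural$ preserves nil-acyclicity.

### 3.2. A pointwise criterion

Let $I\in\mathbf K(\operatorname{Spec}R)$ and let $\mathfrak a\subset R$ be an ideal. Write $\check C(\mathfrak a;-)$ for the finite Čech complex computing local cohomology. The maps
$$(0:_I\mathfrak a)\to\Gamma_{\mathfrak a}I\to\check C(\mathfrak a;I)\tag{4}$$
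have nil-acyclic cones, as in [BB, §4.1] and [BF]. For the first map, $\mathfrak a^{[q^e]}m=0$ implies $\mathfrak a\,\kappa^e(Rm)=0$. The second map is a quasi-isomorphism for each injective term, hence for the total complex.

For $I\in\mathbf K(X)$ and $x\in X$, put $I\langle x\rangle=(0:_{I_x}\mathfrak m_x)$. This is a complex of Cartier modules over $k(x)$. The next lemma refines the stalk criterion of [BB, §4.3].

**Lemma 3.** *Let $I\in\mathbf K(X)$ and $i\in\mathbb Z$.*

1. *If $H^i(I\langle x\rangle)$ is locally nilpotent for all $x$, then so is $H^i(I)$.*
2. *If $H^j(I)$ is locally nilpotent for all $j\le i$, then so is every $H^i(I\langle x\rangle)$.*

*Proof.* Filter $I$ by the Cartier subcomplexes of sections supported in $\{\delta\le j\}$. This filtration is finite. By the structure theorem for injectives, its $j$-th graded piece is the sum, over points with $\delta(x)=j$, of the direct images of $\Gamma_{\mathfrak m_x}I_x$. Part 1 now follows from (4).

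The complex $\check C(\mathfrak m_x;I_x)$ has a finite filtration whose pieces are finite sums of localizations of $I_x[-j]$ with $j\ge0$. Together with (4), this gives part 2. ∎

**Proposition 4.** *Let $y\in Y$ and $x=f(y)$. Then $H^i((f^\natural I)\langle y\rangle)$ is locally nilpotent if and only if $H^{i+d_y}(I\langle x\rangle)$ is.*

*Proof.* We have $D_X\langle x\rangle=\omega_x[\delta(x)]$, where $\omega_x$ is a one-dimensional Cartier module over $k(x)$ with $\tilde\kappa$ bijective. For a complex $N$ of flat $\gamma$-sheaves, flatness and (3) give
$$(\Upsilon N)\langle x\rangle=\omega_x[\delta(x)]\otimes_{k(x)}\big(k(x)\otimes N_x\big).$$
Put $V=H^{i+\delta(y)}\big(k(x)\otimes(\Psi I)_x\big)$, a $\gamma$-module over $k(x)$. By Lemma 2 and the definition of $f^\natural$,
$$H^{i+d_y}(I\langle x\rangle)=\omega_x\otimes V,\qquad H^i((f^\natural I)\langle y\rangle)=\omega_y\otimes_{k(y)}\big(k(y)\otimes_{k(x)}V\big).$$
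Over a field, $\mu$ is an isomorphism. So $\omega_x\otimes V$ is locally nilpotent exactly when $V$ is the union of the kernels of the iterates $V\to F^{e*}V$ of $\gamma$. This condition is unchanged by field extension. ∎

By Lemma 3 and Proposition 4, $f^\natural$ preserves nil-acyclic complexes. **We define $f^!$ to be the induced functor $\mathbf D(X)\to\mathbf D(Y)$.**

For $g:Z\to Y$, the unit $\mathrm{id}\to\Psi_Y\Upsilon_Y$ gives a map $(fg)^\natural\to g^\natural f^\natural$. The counit gives a map $\mathrm{id}^\natural\to\mathrm{id}$. Both are quasi-isomorphisms by Lemma 2. Associativity follows from naturality of the unit, and the identity axioms follow from the triangle identities. Thus $f\mapsto f^!$ is a pseudofunctor on pairs $(X,D_X)$ and arbitrary morphisms of the underlying schemes.

## 4. Proof of Theorem A

### 4.1. A local formula

We compute $f^!$ in three cases.

*Change of residual complex.* Let $D'$ be another unit residual complex on $X$. By uniqueness of dualizing complexes and (R), $D'\cong D\otimes L$ for a line bundle $L$. The unit structure of $D'$ is then an isomorphism $D\otimes L\to D\otimes F^*L$. By biduality and (R), it comes from an isomorphism $L\to F^*L$.

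By Lemma 2, the functor attached to the identity $(X,D')\to(X,D)$ is $-\otimes L$. Call such a functor a *twist*. A twist is exact, and it preserves and reflects each of the four properties of Cartier sheaves defined in §1.

*Closed immersions.* Let $i:Y\to X$ be defined by $\mathfrak a$, and take $D_Y=(0:_{D_X}\mathfrak a)$. Then $i^\natural I=(0:_{\Upsilon\Psi I}\mathfrak a)$, which maps quasi-isomorphically to $(0:_I\mathfrak a)$. For affine $X$, (4) gives $i_*i^!\cong\check C(\mathfrak a;-)$.

*Composites $g:W\to\mathbb A^n_X\to X$ whose first map is relatively perfect.* Such a $g$ is flat [Fi, Remark 3.4]. On affine pieces $R\to T$ put $T_e=T\otimes_RF^e_*R$. Then $F^e_*T$ is free over $T_e$ on the monomials $t^a$ with $0\le a_i<q^e$. Give $g^*M$ the Cartier structure
$$\kappa(s^qt^a\otimes m)=\begin{cases}s\otimes\kappa(m)&\text{if }a=(q-1,\dots,q-1),\\0&\text{for the other }a\in[0,q-1]^n.\end{cases}\tag{5}$$
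The top coefficient functional freely generates $\operatorname{Hom}_{T_1}(F_*T,T_1)$ over $F_*T$. With flat base change, this gives $RF^\flat g^*\cong g^*RF^\flat$. Under this isomorphism the adjoint of (5) is $g^*\tilde\kappa$.

On the fibre $W_x$, the $p$-power Frobenius is free of rank $p^{\delta(x)+n}$. So the fibre is regular, and (K) gives $\dim\mathcal O_{W_x,w}=\delta(x)+n-\delta(w)$. Hence
$$R\operatorname{Hom}_{\mathcal O_{W,w}}\big(k(w),(g^*D_X)_w[n]\big)\cong R\operatorname{Hom}_{\mathcal O_{W_x,w}}\big(k(w),\mathcal O_{W_x,w}\big)[\delta(x)+n]\cong k(w)[\delta(w)].$$
Thus $g^*D_X[n]$ is dualizing [Ha, V.3.4, V.8.2], and its residual complex $D_W$ is a unit residual complex.

Since $\delta(w)\le\delta(g(w))+n$, property (R) applies to $g^*D_X[n]$ and to its direct image under $F$. So the quasi-isomorphism $g^*D_X[n]\to D_W$ is a Cartier linear chain map. Using (3) and (5), we obtain Cartier linear quasi-isomorphisms
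$$g^*I[n]\leftarrow g^*D_X[n]\otimes g^*\Psi I\to g^\natural I.$$
Therefore $g^!\cong g^*[n]$. The case $n=0$ includes open immersions and all essentially étale morphisms.

Now take a chart $V=\operatorname{Spec}S$ with a factorization (1). Pseudofunctoriality and the three cases give, up to a twist on $V$,
$$(f^!M)|_V\cong\check C\big(\mathfrak a;\,T\otimes_RM\big)[n]\quad\text{in }\mathbf D(\operatorname{Spec}T).\tag{6}$$

### 4.2. The amplitude

*The lower bound.* Let $I\in\mathbf K(X)$ represent an object of $\mathbf D^{\ge0}$. By Lemma 3(2), $H^i(I\langle x\rangle)$ is locally nilpotent for $i<0$. By Proposition 4 and Lemma 3(1), $H^i(f^\natural I)$ is locally nilpotent for $i<-d(f)$.

*Attainment of the lower bound.* Choose $y$ with $d_y=d(f)$, and let $\mathfrak p$ be the ideal sheaf of the reduced closure of $x=f(y)$. The Cartier sheaf
$$M=H^{-\delta(x)}(0:_{D_X}\mathfrak p)\otimes\Lambda$$
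is coherent. For its injective resolution $I$, the module $H^0(I\langle x\rangle)=\omega_x\otimes\Lambda$ is not locally nilpotent. By Proposition 4, neither is $H^{-d(f)}((f^\natural I)\langle y\rangle)$. Lemma 3(2) and the lower bound give $H^{-d(f)}(f^!M)\neq0$.

*The upper bound.* Put $c=\operatorname{cd}(\mathfrak a,T)$. The complex $\check C(\mathfrak a;T)$ is a bounded complex of flat modules with no cohomology above degree $c$. An object of $\mathbf D^{\le0}$ is represented by a complex in degrees $\le0$. For such a complex, (6) has no cohomology above degree $c-n$.

*Attainment of the upper bound.* Choose a chart with $c-n=c(f)$. Let $M=\bigoplus_{e\ge0}F^e_*\mathcal O_X$, where $\kappa$ maps each summand identically to the next. Then $T\otimes_RM=\bigoplus_eT_e$.

By (5), the restriction of $\kappa^e$ to $T_0=T$ is the map $\varphi_e:F^e_*T\to T_e$ extracting the coefficient of $(t_1\cdots t_n)^{q^e-1}$. The maps $\varphi_e(t^b\,\cdot)$ with $0\le b_i<q^e$ are exactly the coordinate functionals of the monomial basis. Together they give an isomorphism of $T$-modules
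$$F^e_*T\xrightarrow{\ \sim\ }T_e^{\oplus q^{en}}.$$
Apply $H^c_{\mathfrak a}$, which commutes with $F^e_*$. For any nonzero $\alpha\in H^c_{\mathfrak a}(T)$ and any $e$, we find $b$ with $\kappa^e(t^b\alpha)\neq0$. So $H^c_{\mathfrak a}(T\otimes_RM)$ is not locally nilpotent. By (6), $H^{c(f)}(f^!(M\otimes\Lambda))\ne0$.

If $X$ is regular, take instead for $M$ the sum of the cohomology sheaves of $D_X$. This is a line bundle with $\tilde\kappa$ bijective, and so is $T\otimes_RM$. The ring $T$ is regular, so $F^\flat$ is exact and commutes with $H^c_{\mathfrak a}$. Hence $H^c_{\mathfrak a}(T\otimes_RM)$ is nonzero with $\tilde\kappa$ bijective, and it is not locally nilpotent. The coherent sheaf $M\otimes\Lambda$ thus attains $c(f)$. This proves A(1).

*Proof of (2).* Let $I$ resolve a Cartier sheaf. By (4) and Grothendieck vanishing, $H^i(I\langle x\rangle)$ is locally nilpotent for $i>\dim\mathcal O_{X,x}$. Apply Proposition 4 and Lemma 3(1) to a sheaf attaining $c(f)$.

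### 4.3. Coherence

Since the amplitude is finite, truncation reduces A(2) to a single Cartier sheaf $M$. We may also assume $X=\operatorname{Spec}R$ and $Y=\operatorname{Spec}S$.

Let $M$ be coherent, with a bounded below resolution $I\in\mathbf K(X)$. We show that each $H^i(f^\natural I)$ is finitely generated over $S_\Lambda=S\otimes\Lambda$. For this we may forget the Cartier structures. By restriction of scalars along a surjection, we may assume that $\Lambda$ is a localization of a polynomial ring. Then $D_R\otimes\Lambda$ is dualizing over $R_\Lambda$.

Resolve $R\operatorname{Hom}_{R_\Lambda}(M,D_R\otimes\Lambda)$ by a bounded above complex $P$ of finite free $R_\Lambda$-modules. Biduality gives $M\simeq D_R\otimes_RP^\vee=\Upsilon P^\vee$. Both $I$ and $\Upsilon P^\vee$ map quasi-isomorphically to an $R_\Lambda$-injective resolution of $M$. These are maps between bounded below complexes of injective $R$-modules, so they are homotopy equivalences over $R$. They therefore remain quasi-isomorphisms after applying $f^\natural$. By Lemma 2,
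$$f^\natural I\simeq D_S\otimes_RP^\vee=\operatorname{Hom}_{S_\Lambda}(S\otimes_RP,\,D_S\otimes\Lambda),$$
which has finitely generated cohomology.

The ind-coherent case follows because the right side of (6) commutes with filtered colimits. This proves A(2).

### 4.4. Comparison with the functor of Blickle and Böckle

An essentially finite type morphism is a localizing immersion followed by a proper morphism [Na, Theorem 4.1]. The functor of [BB, §3.3] is ordinary pullback for the first map and the right adjoint of $Rf_*$ for the second. The first case was treated in §4.1. So let $f$ be proper, and let $f^\times$ be the classical right adjoint of $Rf_*$ on bounded below quasi-coherent complexes.

By the definition of the induced unit structure and by (R), the trace $f_*D_Y\to D_X$ is a Cartier linear chain map. For a bounded below complex $N$ of flats, the projection formula and the trace give $f_*(D_Y\otimes f^*N)\to D_X\otimes N$. Its adjoint
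$$D_Y\otimes f^*N\to f^\times(D_X\otimes N)$$
is an isomorphism. Indeed, both sides lower degrees by a bounded amount, so brutal truncation reduces the claim to one flat sheaf. The functor $f^\times$ commutes with restriction to opens and with uniformly bounded below filtered colimits. Lazard's theorem then reduces the claim to $N=\mathcal O_X$, where it holds by the definition of $D_Y$.

Taking $N=\Psi I$ gives a natural Cartier linear map $f_*f^\natural I\to I$. It identifies the complex underlying $f^\natural I$ with $f^\times I$. This remains true with coefficients, since $Rf_*$ commutes with $-\otimes\Lambda$ and so $f^\times$ commutes with forgetting $\Lambda$.

Let $\mathsf LB=\bigoplus_eF^e_*B$ be the free Cartier sheaf on an $\mathcal O\otimes\Lambda$-module $B$. The functor $\mathsf L$ is exact, is left adjoint to the forgetful functor, and commutes with $Rf_*$. So in the bounded below derived categories of Cartier sheaves, the map
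$$\operatorname{Hom}(A,f^\natural I)\to\operatorname{Hom}(Rf_*A,I)$$
is bijective for $A=\mathsf LB$. The standard exact sequence $0\to\mathsf LF_*A\to\mathsf LA\to A\to0$ (see [BF]) and the five lemma give bijectivity for every $A$. Both functors preserve nil-acyclicity, so the adjunction descends to $\mathbf D^+$. This proves A(3). ∎

## 5. Direct images

### 5.1. Test modules

**Lemma 5.** *Suppose that direct image along $h:Y'\to X'$ takes coherent Cartier sheaves to nil-coherent (respectively ind-coherent) ones. Let $v:\operatorname{Spec}B\to Y'$ be of finite type, with $hv$ mapping into an affine open $\operatorname{Spec}R$. Then every finitely generated Cartier $B$-module $M$ without coefficients satisfies (N) (respectively (I)):*

- **(N)** *There is a finitely generated $R$-submodule $M_0\subset M$ such that every $m\in M$ satisfies $\kappa^e(Rm)\subset M_0$ for all large $e$.*
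- **(I)** *For every $m\in M$, the $R$-module $\sum_{e\ge0}\kappa^e(Rm)$ is finitely generated.*

*Proof.* By (B3), $v_*(M\otimes\Lambda)$ is nil-coherent. The functor $h_*$ is left exact and preserves local nilpotence. So $M\otimes\Lambda$ is nil-coherent (respectively ind-coherent) over $R\otimes\Lambda$. Any finitely generated $R\otimes\Lambda$-submodule of it lies in $M_0\otimes\Lambda$ for some finitely generated $R$-submodule $M_0$. Both claims follow, because $\Lambda$ is faithfully flat over $\mathbb F_q$. ∎

Let $B$ be an $F$-finite Noetherian domain with fraction field $L$, and let $t_1,\dots,t_n$ be a $p$-basis of $L$. After inverting one nonzero element of $B$, the $t_i$ are units of $B$ and
$$B=\bigoplus_{0\le a_i<p}B^pt^a.$$
We then say that $B$ has a *$p$-basis of units*. Such a $B$ is regular. Define a Cartier structure on $L$, preserving $B$, by
$$\Phi\Big(\sum_{0\le a_i<q}c_a^qt^a\Big)=c_0.$$
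For every $b\in L$ and $e\ge1$,
$$b=\sum_{0\le a_i<q^e}\Phi^e(t^{-a}b)^{q^e}\,t^a.\tag{7}$$

Identify $L$ with $\Omega^n_L$ using $d\log t_1\wedge\dots\wedge d\log t_n$. Then $\Phi$ is an iterate of the classical Cartier operator, which fixes logarithmic forms. Replace $d\log t_i$ by $d\log g$ in this product and put $\partial_i=t_i\,\partial/\partial t_i$. We obtain
$$\Phi(\partial_ig/g)=\partial_ig/g\qquad(g\in L^\times).\tag{8}$$

### 5.2. Residue fields: B(b)⇒(c) and C(b)⇒(a)

Fix $y\in Y$ and put $L=k(y)$. Choose a dense affine open $\operatorname{Spec}B$ of the reduced closure of $y$ that has a $p$-basis of units $t_1,\dots,t_n$ and maps into an affine open $\operatorname{Spec}R\subset X$.

The functions $t_i,t_i^{-1}$ define a finite type morphism $\operatorname{Spec}B\to\mathbb A^{2n}_Y$. Apply Lemma 5 to $h=f_{2n}$ and $M=(B,\Phi)$. This gives (N), respectively (I), over the $R$-subalgebra $A\subset B$ generated by the $t_i^{\pm1}$. Its fraction field $E=k(f(y))(t_1,\dots,t_n)$ is finitely generated over $k(f(y))$.

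Suppose (N) holds, with $M_0=\sum_{j=1}^\nu Av_j$. By (7), any finite subset of $B$ lies in $\sum_jAv_j^{q^e}$ for large $e$. So the $E$-span of $B$ has dimension at most $\nu$. It is a domain, hence a field, hence equal to $L$. Thus $L/E$ is finite. The remaining part of B(c) follows from the case $n=0$ of B(b).

Suppose (I) holds. We argue as in Christol's theorem on automatic power series [Ch]. Any $b\in B$ lies in a $\Phi$-stable module $\sum_{j=1}^\nu Av_j$. By (7) with $e=1$, we have $v_i=\sum_ja_{ij}v_j^q$ with $a_{ij}\in A$. The algebra
$$E[Z_1,\dots,Z_\nu]\Big/\Big(Z_i-\sum_ja_{ij}Z_j^q\Big)_{1\le i\le\nu}$$
has Jacobian matrix equal to the identity, so it is étale over $E$. Its image in $L$ under $Z_i\mapsto v_i$ contains $b$. Hence $L/E$ is separable algebraic, which is C(a).

### 5.3. Completion of the proof of Theorem B

The implication (a)⇒(b) is the theorem of [BB]. Assume (c). We must show that $S$ is of finite type over $R$ whenever $\operatorname{Spec}S\subset Y$ is an affine open mapping into an affine open $\operatorname{Spec}R\subset X$.

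Suppose not. Replace $S$ by its quotient by an ideal maximal among those whose quotient is not of finite type. Then all proper quotients of $S$ are of finite type.

The ring $S$ is now a domain. Otherwise $\prod S/P$, taken over the minimal primes, would be of finite type over $R$ and finite over $S_{\rm red}$. The Artin–Tate lemma would make $S_{\rm red}$ of finite type. Since the nilradical is finitely generated and nilpotent, $S$ would be of finite type too.

Let $L$ be the fraction field of $S$.

**Step 1: $S[1/s]$ is of finite type over $R$ for some $s\ne0$.**

Invert an element of $S$ to obtain a ring $B$ with a $p$-basis of units $t_1,\dots,t_n$. By the residue field hypothesis, there is a finite type $R$-subalgebra $A\subset B$ with fraction field $L$ that contains the $t_i^{\pm1}$. After inverting an element of $A$ in both rings, $t$ is also a $p$-basis of $A$. Both rings are then regular and $\Phi$-stable.

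Let $Q$ be a height one prime of $B$ and put $P=Q\cap A$. The field $k(Q)$ is generated by $k(Q)^p$ and $k(P)$, so $\delta(Q)\le\delta(P)$. By (K), $\operatorname{ht}P\le1$. As $A_P\subset B_Q\ne L$, we get $\operatorname{ht}P=1$ and $A_P=B_Q$.

Let $\Sigma$ be the set of height one primes of $A$ that do not arise in this way. By normality,
$$B=\bigcap_{\operatorname{ht}P=1,\ P\notin\Sigma}A_P.\tag{9}$$

We show that $\Sigma$ is finite. The argument extends the example in [BB, §3.2] of the fixed forms $dx/(x-c)$. Let $P\in\Sigma$. It is an invertible ideal, and $P^{-1}\subset B$ by (9). For a local generator $g$ of $P$, the class of $\partial_ig/g$ modulo regular functions does not depend on $g$. These classes glue to elements
$$\xi_{P,i}\in P^{-1}/A\subset B/A,$$
which are fixed by $\Phi$ by (8).

Some $\xi_{P,i}$ is nonzero. Otherwise all $\partial_i$ preserve $P$ and induce derivations of $k(P)$. These are linearly independent, because $\partial_it_i=t_i\neq0$ and $\partial_it_j=0$ for $j\ne i$. But the space of derivations of $k(P)$ has dimension $\delta(P)=n-1$, a contradiction.

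Since $P^{-1}/A$ is an invertible $A/P$-module, a nonzero $\xi_{P,i}$ has annihilator $P$.

By Lemma 5, $(B,\Phi)$ satisfies (N) over $R$. So all $\Phi$-fixed elements of $B/A$ lie in the image of the finitely generated $A$-module $AM_0$. Every $P\in\Sigma$ is an associated prime of that image. Hence $\Sigma$ is finite.

Choose a nonzero $a\in A$ lying in every $P\in\Sigma$. By (9), $B\subset A[1/a]$. So $B[1/a]=A[1/a]$, which proves Step 1.

**Step 2: $S$ is of finite type over $R$.**

Let $S'$ be the normalization of $S$, which is finite over $S$. Both $S'[1/s]$ and $S'/sS'$ are of finite type over $R$. Choose a finite type subalgebra $A\subset S'$ containing $s$ such that $A[1/s]=S'[1/s]$ and $A\to S'/sS'$ is surjective. Replacing $A$ by its normalization, we may assume that $A$ is normal.

Let $Q$ be a prime of $S'$ containing $s$, and put $P=Q\cap A$. Then $Q=PS'$ and $k(P)=k(Q)$, so $\widehat{A_P}\to\widehat{S'_Q}$ is surjective. By (K), the two rings have the same dimension. By excellence and normality, $\widehat{A_P}$ is a domain. The surjection is therefore an isomorphism. It follows that $A\to S'$ is flat.

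The image of $\operatorname{Spec}S'$ in $\operatorname{Spec}A$ is $D(s)\cup V(A\cap sS')$. It is constructible, and it is stable under generization by flatness, so it is open. For a nonempty $D(g)$ inside it, $A_g\to S'_g$ is faithfully flat and birational. Hence $A_g=S'_g$: if $a/b\in S'_g$ with $a,b\in A_g$, then $a\in bS'_g\cap A_g=bA_g$.

So $\operatorname{Spec}S'\to\operatorname{Spec}A$ is an open immersion, and $S'$ is of finite type over $R$. By the Artin–Tate lemma, so is $S$. This contradiction proves Theorem B. ∎

### 5.4. Completion of the proof of Theorem C

Condition (a) passes from $f$ to $f_n$, so it suffices to show that (a) makes $Rf_*$ preserve $\mathbf D_{\rm ind}$. By (B1) and the Čech description of $Rf_*$, this reduces to the following claim for affine opens $\operatorname{Spec}S\to\operatorname{Spec}R$:

*Every finitely generated Cartier module $M$ over $S\otimes\Lambda$ is ind-coherent over $R\otimes\Lambda$.*

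By Noetherian induction, assume the claim for all proper quotients of $S$.

Suppose $ab=0$ with $a,b\in S$ nonzero. Then $(0:_Ma)$ is a Cartier submodule killed by $a$, and the quotient is killed by $b$. The claim follows from (B1).

So let $S$ be a domain with fraction field $L$. The kernel of $M\to M_L=L\otimes_SM$ is finitely generated, hence killed by a nonzero element of $S$. It remains to show that $M_L$ is ind-coherent over $R\otimes\Lambda$.

By (a), $L$ is a filtered union of subfields $L_i$ that are essentially of finite type over $R$ and over which $L$ is separable algebraic. The finitely presented $L\otimes\Lambda$-module $M_L$ descends to a finitely presented $L_i\otimes\Lambda$-module $M_i$ for some $i$. By separability, $F_*M_L=L\otimes_{L_i}F_*M_i$. Since $F_*M_i$ is finitely presented, $\kappa$ also descends after enlarging $i$.

Thus $M_L$ is the union of the Cartier submodules $L_j\otimes_{L_i}M_i$ for $j\ge i$. Each of them is ind-coherent over $R\otimes\Lambda$ by (B3), and hence so is $M_L$. ∎
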